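\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fs}{\mathfrak s}
\newcommand{\HF}{\mathbf{HF}^-}
\newcommand{\LH}{\mathbb{HF}}
\newcommand{\al}{\operatorname{al}}

\title{The homology action on the lattice homology of plumbed 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zemke proved that the lattice homology of a plumbing tree is isomorphic, as an $\F[[U]]$--module, to the Heegaard Floer homology of the plumbed 3--manifold $Y$. He conjectured that the two are isomorphic as modules over $\F[[U]]\otimes\Lambda^*(H_1(Y)/\mathrm{Tors})$. We prove this for every tree and every torsion $spin^c$--structure, and more generally whenever $c_1$ is divisible by $8$. For $b_1(Y)\le 4$ we prove it for all $spin^c$--structures. The main step is an explicit change of basis, of period four, which removes a correction term from the connected sum formula for the link surgery complex.
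\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a tree with arbitrary integer weights, let $Y$ be the boundary of the corresponding plumbing of disc bundles over $S^2$, and set $\F=\Z/2$. Lattice homology was introduced by N\'emethi \cite{N1,N2} for negative definite $G$, building on work of Ozsv\'ath and Szab\'o \cite{OS}. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} defined a version $\LH(G)$ for all trees, with a spectral sequence converging to the completed Heegaard Floer homology $\HF(Y)$. Zemke \cite{Z2} proved that $\LH(G)\cong\HF(Y)$ as $\F[[U]]$--modules.

If $b_1(Y)>0$, then $\HF(Y)$ is a module over the larger ring
$$\mathcal R:=\F[[U]]\otimes\Lambda^*(H_1(Y)/\mathrm{Tors}).$$
For torsion $spin^c$--structures this action is needed to define the correction terms $d_{top}$, $d_{bot}$ and their generalizations \cite{LR}. Zemke defined an $\mathcal R$--module structure on $\LH(G)$ and conjectured that $\LH(G)\cong\HF(Y)$ over $\mathcal R$ \cite[Conjecture 1.2]{Z2}. He observed that his later paper \cite{Z3} reduces the conjecture to an algebraic question, which the arguments of \cite{Z2} leave open. We know of no proof covering all trees with a given $b_1>0$.

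\vspace{2mm}
\noindent{\bf Theorem A.} {\it Let $G$ be any plumbing tree and let $\fs$ be a torsion $spin^c$--structure on $Y$. Then
$$\HF(Y,\fs)\cong\LH(G,\fs)$$
as relatively graded $\mathcal R$--modules. More generally, the two $\mathcal R$--modules are isomorphic whenever $\langle c_1(\fs),\gamma\rangle\equiv0\pmod 8$ for all $\gamma\in H_2(Y)$.}

\vspace{2mm}
\noindent{\bf Theorem B.} {\it If $b_1(Y)\le4$, then $\HF(Y,\fs)\cong\LH(G,\fs)$ as $\mathcal R$--modules for every $\fs$. Hence Zemke's conjecture holds for $Y$.}

\vspace{2mm}
Both theorems follow from one criterion. Identify $H_2(Y)$ with the kernel $N$ of the intersection form, so that $\gamma\in N$ has a coordinate $\gamma_v$ at each vertex $v$. For adjacent vertices $b,c$, let $G_{bc}$ be the component of $G\setminus b$ containing $c$; it is a {\it branch at $b$}. We call this branch
\begin{itemize}
\item {\it critical} if $\gamma_b=0$ for all $\gamma\in N$, and $\gamma_c$ is odd for some $\gamma\in N$;
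\item {\it wild} if it is critical and some $\gamma\in N$ supported in $G_{bc}$ satisfies $\langle c_1(\fs),\gamma\rangle\not\equiv0\pmod8$.
\end{itemize}

\noindent{\bf Theorem C.} {\it Assume that $G$ can be rooted so that every vertex $b$ has at most one child $c$ with $G_{bc}$ wild. Then $\HF(Y,\fs)\cong\LH(G,\fs)$ as $\mathcal R$--modules. If $\fs$ is torsion, the isomorphism is relatively graded.}

\vspace{2mm}
We do not prove the whole conjecture. The cases left open have $b_1\ge5$ and $c_1(\fs)$ not divisible by $8$; see (\ref{ex:open}).

The proof uses the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}. As in \cite{Z2}, we build the surgery link from Hopf links, using the connected sum formula of \cite{Z1}. That formula is a tensor product modified by a correction term, which involves the action of a homology class. Zemke showed how to discard this term when the action is null--homotopic, and also after the component has been filled. Lemmas \ref{l:close} and \ref{l:noncrit} are versions of these two ideas. Neither applies to a critical branch, and the new step, Proposition \ref{p:key}, treats such branches. All our maps are defined on the universal cover of the cube complex and commute with the deck group $N$. This forces them to respect the homology action.

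\section{Notations and preliminaries}

\subsection{The lattice complex}
Let $V$ be the set of vertices of $G$, and let $(\,,\,)$ be the intersection form on $\Z^V$, with kernel $N$. Fix a characteristic covector $K$ representing $\fs$, so that $\langle c_1(\fs),\gamma\rangle=K(\gamma)$ for $\gamma\in N$. If $\gamma^c$ denotes the restriction of $\gamma\in N$ to a branch $G_{bc}$, then
\begin{equation}\label{eq:green}
(\gamma^c,y)=\gamma_c\,y_b-\gamma_b\,y_c\qquad\text{for all }y\in\Z^V .
\end{equation}

For $x\in\Z^V$ and $E\subset V$, the cube $\square=(x,E)$ has vertices $x+\sum_{v\in I}v$, $I\subset E$. We regard $x_v$ as a function on cubes. Let $g(\square)$ be the minimum of $f(y)=(K(y)+(y,y))/2$ over the vertices $y$ of $\square$. For a function $\varphi$ on cubes and a face $\square'$ of $\square$, write $\Delta\varphi=\varphi(\square')-\varphi(\square)$. Set
$$\partial\,\square=\sum_{\square'\text{ facet of }\square}U^{\Delta g}\,\square' .$$
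This commutes with translation by $N$. By definition \cite{OSS}, $\LH(G,\fs)$ is the homology of $\prod_{\square\bmod N}\F[[U]]\cdot\square$. The cube $(x,E)$ is the generator denoted there by $[K+2x^*,E]$.

The meridians $\mu_v$ generate $H_1(Y)$. Zemke's action of $\mu_v$ sends $(x,E)$ to $U^{\Delta g}(x,E\setminus v)$ if $v\in E$, and to zero otherwise \cite[\S7]{Z2}.

\subsection{Local complexes}
Let $T\subset V$. The group $N$ acts on $\R^T$ by translations, through the projection $\Z^V\to\Z^T$. Consider $\F$--vector spaces $C=\bigoplus_\square C(\square)$, indexed by the cubes of $\R^T$, with an action of $N$ covering these translations. A linear map between such spaces is {\it local} if it is $N$--equivariant and sends the summand of each $\square$ into the summands of the faces of $\square$, including $\square$ itself. A {\it local complex} is such a space with a local differential $D$. Chain maps and homotopies are always local, and $\simeq$ means homotopic.

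The component of $D$ from $\square$ to $\square$ makes $C(\square)$ a complex. Its homology groups, with the differential induced by the codimension one components of $D$, form a local complex $H(C)$. A chain map is an {\it equivalence} if it is a quasi--isomorphism on each $C(\square)$. We call $C$ {\it pure} if $D$ has only codimension one components, and {\it formal} if it has an equivalence to a pure complex. In the latter case there is a chain map $C\to H(C)$ inducing the identity on each $H(C(\square))$.

An integer valued function $\varphi$ on cubes is {\it quasi--periodic} if $\varphi(\square+\gamma)-\varphi(\square)$ depends only on $\gamma\in N$. These differences are its {\it periods}. Let $\varphi$ act on $C$ by multiplication and set
$$D_\varphi:=[\varphi,D],\qquad\theta_v:=D_{x_v}.$$
Thus $D_\varphi$ is obtained from $D$ by multiplying each component by $\Delta\varphi$. It is a local chain map.

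\begin{lemma}\label{l:calc}
Let $\varphi$ be quasi--periodic.

(a) If all periods of $\varphi$ are even, then $D_\varphi\simeq0$.

(b) For every local chain map $\rho$ one has $D_\varphi\rho\simeq\rho D_\varphi$.

(c) $D_\varphi^2=[D,D_\varphi^{(2)}]$, where $D_\varphi^{(2)}$ is obtained from $D$ by multiplying each component by $\binom{\Delta\varphi}{2}$.
\end{lemma}

\begin{proof}
In (a), multiplication by $\varphi$ is $N$--equivariant and is the required homotopy. In (b), the homotopy is $[\varphi,\rho]$. For (c), multiply each component of $D$ by $(1+t)^{\Delta\varphi}$. The resulting operator is conjugate to $D$, so its square vanishes. Take the coefficient of $t^2$.
\end{proof}

\subsection{The link surgery complex}\label{ss:surg}
For a subtree $T$ of $G$, let $L_T\subset S^3$ be the associated connected sum of Hopf links, oriented so that adjacent components have linking number $+1$. We recall the shape of its surgery hypercube \cite{MO,Z1}. The hypercube depends on an arc for each component. We use only the two {\it types} called alpha--parallel and beta--parallel in \cite{Z1}.

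The link Floer complex of $L_T$ is finitely generated and free over $\F[\cU_v,\cV_v:v\in T]$. For $E\subset T$, let $C_E$ be its specialization at $(\cU_v,\cV_v)=(U_v,1)$ for all $v\notin E$. For $v\in E$ put $U_v=\cU_v\cV_v$. The complex $C_E$ has a Maslov grading, and an Alexander grading $\al_v$ for each $v\in E$, in which $\cU_v$ and $\cV_v$ have degrees $-1$ and $1$. For disjoint $M^+,M^-\subset E$ the hypercube has a map
$$D^{M^+,M^-}:C_E\longrightarrow C_{E\setminus(M^+\cup M^-)} .$$
It is semilinear for the substitutions
\begin{equation}\label{eq:semi}
(\cU_v,\cV_v)\mapsto(U_v,1)\quad(v\in M^+),\qquad(\cU_v,\cV_v)\mapsto(1,U_v)\quad(v\in M^-),
\end{equation}
and linear in the other variables. It raises each remaining $\al_u$ by the number of neighbours of $u$ in $M^-$. (In \cite{Z1} the variables $\cV_v$, $v\notin E$, are inverted. Their exponents only record the position in the lattice, which we record separately.)

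Choose a set $S\subset T$ of {\it open} vertices, containing every vertex of $T$ that has a neighbour outside $T$. Put $s_v=(K(v)+(v,v)+\delta_v)/2$, where $\delta_v$ is the valency of $v$ in $G$. Define
$$C_T^S(x,E):=\text{the part of $C_E$ on which $\al_v=s_v+(x,v)$ for all $v\in E\setminus S$}.$$
With $D^{M^+,M^-}$ as the component from $(x,E)$ to $(x+\sum_{v\in M^-}v,\,E\setminus(M^+\cup M^-))$, this is a local complex on $\R^T$.

At an open vertex $v$ it retains the action of the variables of $v$. On cubes with $v\in E$ it also retains the {\it normalized} Alexander grading $\al_v-\sum_u x_u$, summed over the neighbours $u$ of $v$ in $T$. The components of $D$ between such cubes preserve this grading. A local complex with these structures is an {\it $S$--complex}. Chain maps and homotopies of $S$--complexes are required to be semilinear as in (\ref{eq:semi}), and to preserve the normalized gradings, at all open vertices.

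If $c\in S$ has all its neighbours in $T$, we may {\it close} $c$: keep only the part where $\al_c=s_c+(x,c)$, and forget the variables of $c$. This turns $C_T^S$ into $C_T^{S\setminus c}$, and it preserves formality.

Fix $b\in S$. Let $\bA_k$ and $\bB_k$ be the parts of an $S$--complex lying over the edge $[k,k+1]$ and over the point $k$ of the $x_b$--axis. They are complexes over $\F[\cU,\cV]$ and $\F[U]$ respectively, where we drop the index $b$, and we still write $D$ for their differentials. The rest of the differential consists of chain maps
$$\sigma:\bA_k\to\bB_k,\qquad\tau:\bA_k\to\bB_{k+1},$$
semilinear for $(\cU,\cV)\mapsto(U,1)$ and $(\cU,\cV)\mapsto(1,U)$. A chain map of $S$--complexes consists of chain maps on the $\bA_k$ and $\bB_k$, together with homotopies making them commute with $\sigma$ and $\tau$. In particular, replacing $\tau$ by a homotopic map gives an isomorphic complex.

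All our $\bB_k$ are free over $\F[U]$, with $N$--invariant bases. Let $\partial_U$ be differentiation in such a basis. Then
$$\Phi:=[\partial_U,D]:\bB_k\to\bB_k$$
is an $\F[U]$--linear chain map. If $\theta$ is a sum of some of the operators $\theta_c$ on the $\bB_k$, we write $C^{\theta}$ for the complex obtained from $C$ by replacing $\tau$ with $(1+\Phi\theta)\tau$.

\subsection{The results that we use}
We state four known results in this notation. Let $\widehat C$ be the direct product, over the cubes of $\R^V$ modulo $N$, of the complexes $C_G^\emptyset(\square)$ completed in all the variables $U_v$. Here all arcs are alpha--parallel, and $U$ is any one of the $U_v$.

\begin{theorem}[{\cite{MO}, \cite[\S11]{Z3}; see also \cite[\S4.1]{Z2}}]\label{t:MO}
There is an isomorphism $\HF(Y,\fs)\cong H_*(\widehat C)$ of $\F[[U]]$--modules, relatively graded if $\fs$ is torsion. Under it, $\mu_v$ acts by the sum of the maps $D^{M^+,M^-}$ with $v\in M^+$.
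\end{theorem}

\begin{theorem}[{\cite[Proposition 4.4]{OSS}}]\label{t:OSS}
For every weighted tree $G$ and every $K$, each $H(C_G^\emptyset(\square))$ is isomorphic to $\F[U]$, with all $U_v$ acting as $U$. The differential of $H(C_G^\emptyset)$ is $\partial$. This identification is relatively graded if $\fs$ is torsion.
\end{theorem}

\begin{theorem}[{\cite[\S16]{Z1}}]\label{t:Hopf}
If $T$ is a single edge and its two arcs have opposite types, then $C_T^T$ is formal.
\end{theorem}

Indeed, the link Floer complex of the Hopf link is a two--term free resolution of its homology. In Zemke's model for these arcs, the length one maps preserve the two terms, and the length two maps land in the term of relations. Hence the projection to homology is a map of hypercubes.

Now let $T=T_1\cup T_2$ with $T_1\cap T_2=\{b\}$ and $b\in S$, so that $L_T$ is the connected sum of $L_{T_1}$ and $L_{T_2}$ along $b$. Set $C_i=C_{T_i}^{S\cap T_i}$. The $S$--complex $C_1\otimes_bC_2$ is defined by
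$$\bA_k=\bA_k^1\otimes_{\F[\cU,\cV]}\bA_k^2,\quad\bB_k=\bB_k^1\otimes_{\F[U]}\bB_k^2,\quad\sigma=\sigma_1\otimes\sigma_2,\quad\tau=\tau_1\otimes\tau_2 .$$

\begin{theorem}[{\cite[\S\S12--15]{Z1}}]\label{t:sum}
Assume that the arcs of $b$ in $L_{T_1}$ and $L_{T_2}$ have opposite types. Give $b$ in $L_T$ the type that it has in $L_{T_1}$, and keep all other arcs. Then $C_T^S$ is homotopy equivalent, as an $S$--complex, to $(C_1\otimes_bC_2)^\theta$. Here $\theta=\sum_c\theta_c$, summed over the neighbours $c$ of $b$ in $T_2$.
\end{theorem}

\begin{remark}
In \cite{Z1} this is a graded equivalence of type--$D$ modules over the surgery algebra. Such morphisms have the same shape as the differential and do not depend on $x$, so they are local. The operator written there in place of $\theta$ is $\cU\partial_\cU+\cV\partial_\cV$, applied to the differential of the second factor. It multiplies an arrow $\mathbf x\to\cU^i\cV^j\mathbf y$ by $i+j$. Modulo $2$, this is $\al_b(\mathbf x)-\al_b(\mathbf y)$ plus the number of neighbours of $b$ in $M^-$. The first summand gives a null--homotopic map, and the second gives $\theta$.
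\end{remark}

\section{Complexes with one open vertex}

\subsection{The model}\label{ss:model}
Let $T$ consist of a vertex $b$ and some of the branches $G_{bc}$. For $k\in\Z$ and $y\in\Z^{T\setminus b}$, set $f_k(y)=f(y)+k\sum_cy_c$. For a cube of $\R^{T\setminus b}$, let $g_k$ be the minimum of $f_k$ over its vertices. Both functions are sums over the branches, and we write $g_k=\sum_cg_k^c$.

Define a pure $\{b\}$--complex $M_T$ as follows. Its parts $\bA_k$ and $\bB_k$ are free on the cubes of $\R^{T\setminus b}$, with
\begin{equation}\label{eq:model}
D\square=\sum_{\square'}\cU^{\Delta g_k}\cV^{\Delta g_{k+1}}\square'\ \text{ on }\bA_k,\qquad D\square=\sum_{\square'}U^{\Delta g_k}\square'\ \text{ on }\bB_k ,
\end{equation}
summed over facets, and with $\sigma\square=\tau\square=\square$. Up to a constant, the normalized Alexander degree of $\square\in\bA_k$ is $g_k(\square)-g_{k+1}(\square)$. Clearly $M_{T_1}\otimes_bM_{T_2}=M_{T_1\cup T_2}$.

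\begin{lemma}\label{l:model}
$H(C_T^{\{b\}})\cong M_T$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t:OSS} to the tree $T$, letting $K(b)$ vary. This gives the description of $\bB_k$.

It also shows that the homology of $\bA_k(\square)$ is a sum of copies of $\F[\cU\cV]$, one in each Alexander degree. Index them by $a\in\Z$, so that the $a$--th corresponds to the function on $\square\times\{0,1\}$ equal to $f_k$ on $\square\times0$ and to $f_{k+1}+a$ on $\square\times1$. Put $a_0=g_k(\square)-g_{k+1}(\square)$. On the $a$--th copy, $\sigma$ is an isomorphism if $a\ge a_0$, and $\tau$ is an isomorphism if $a\le a_0$.

Since $\sigma\cV=\sigma$, multiplication by $\cV$ maps the $a$--th copy isomorphically to the next one for $a\ge a_0$. Since $\tau\cU=\tau$, multiplication by $\cU$ maps it isomorphically to the previous one for $a\le a_0$. So the homology is free over $\F[\cU,\cV]$ on the generator in degree $a_0$, and $\sigma$ and $\tau$ send this generator to generators.

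Finally, the coefficient of a facet in $D\square$ is Alexander homogeneous. It specializes to $U^{\Delta g_k}$ and to $U^{\Delta g_{k+1}}$ under the two substitutions. Hence it is the monomial in (\ref{eq:model}).
\end{proof}

\subsection{Tensor products and twists}

\begin{lemma}\label{l:tensor}
Let $C_1,C_2$ be as in Theorem \ref{t:sum}, with $b$ the only open vertex of $T_1$. If both are formal, then there is an equivalence $C_1\otimes_bC_2\to H(C_1)\otimes_bH(C_2)$, and its target is pure.
\end{lemma}

\begin{proof}
Let $\rho_i:C_i\to H(C_i)$ be equivalences, and let $h_i$ be the homotopy between $\rho_i\sigma_i$ and $\sigma_i\rho_i$. Then $\rho_1\otimes\rho_2$ commutes with $\sigma$ up to the homotopy $h_1\otimes\rho_2\sigma_2+\sigma_1\rho_1\otimes h_2$. The same holds for $\tau$, so we obtain a chain map.

Each $C_1(\square)$ is a complex of free modules over $\F[U]$ or $\F[\cU,\cV]$. It has a grading, bounded above, in which the variables have negative degrees: the Maslov grading in the first case, and the Maslov grading minus $\al_b$ in the second. By Lemma \ref{l:model} its homology is free of rank one. So it is homotopy equivalent to its homology, and $\rho_1$ is a homotopy equivalence on each cube. Therefore $\rho_1\otimes1$ is a quasi--isomorphism on each cube. So is $1\otimes\rho_2$ on $H(C_1)\otimes C_2$, because $H(C_1(\square))$ is free.
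\end{proof}

\begin{lemma}\label{l:transport}
An equivalence $\rho:C\to C'$ of $\{b\}$--complexes with free $\bB_k$ induces an equivalence $C^\theta\to(C')^\theta$.
\end{lemma}

\begin{proof}
On $\bB_k$, the map $\rho$ commutes with $\Phi$ up to the $\F[U]$--linear homotopy $[\partial_U,\rho]$. It commutes with $\theta$ up to homotopy by Lemma \ref{l:calc}(b). So the same maps on $\bA_k$ and $\bB_k$ commute with $(1+\Phi\theta)\tau$ up to homotopy.
\end{proof}

\section{Removing the correction term}

\subsection{Two null--homotopies}

\begin{lemma}\label{l:close}
In the situation of Theorem \ref{t:sum}, assume that all neighbours of $b$ lie in $T$. Then $C_1\otimes_bC_2$ and $(C_1\otimes_bC_2)^\theta$ become isomorphic when $b$ is closed.
\end{lemma}

\begin{proof}
Since $\theta\tau$ is a chain map, $\Phi\theta\tau=[D,\partial_U\theta\tau]$. The homotopy $\partial_U\theta\tau$ is local and respects the structure at every open vertex other than $b$.
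\end{proof}

For the rest of this section, $T$ is as in \ref{ss:model}, $G_{bc}$ is one of its branches, and $\theta=\theta_c$.

\begin{lemma}\label{l:noncrit}
If $G_{bc}$ is not critical, then $M_T^\theta\cong M_T$.
\end{lemma}

\begin{proof}
It is enough to show that $\theta\simeq0$ on $\bigoplus_k\bB_k$. If $\gamma_c$ is even for all $\gamma\in N$, use Lemma \ref{l:calc}(a). Otherwise some element of $N$ has nonzero coordinate at $b$. By (\ref{eq:green}), $\gamma_c\gamma'_b=\gamma_b\gamma'_c$ for all $\gamma,\gamma'\in N$. Hence there is $r\in\Q$ with $\gamma_c=r\gamma_b$ on $N$. The function $x_c-\lfloor rx_b\rfloor$ is then $N$--invariant, and its commutator with the differential of $\bB_k$ is $\theta$.
\end{proof}

\subsection{Critical branches}
On a critical branch $\theta$ need not be null--homotopic. We will show instead that, for suitable $k$, it is homotopic to a multiple of $U$.

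\begin{proposition}\label{p:key}
If $G_{bc}$ is critical but not wild, then there is an equivalence $M_T^\theta\to M_T$.
\end{proposition}

\begin{proof}
The proof has three steps.

\smallskip
{\it Step 1: the periods.} We have $\gamma_b=0$ for all $\gamma\in N$, so $N$ preserves each $\bA_k$ and $\bB_k$. By (\ref{eq:green}), $\gamma^c$ is orthogonal to every vector supported in $G_{bc}$. Hence $g_k^c$ is quasi--periodic, with periods
$$\pi_k(\gamma)=K(\gamma^c)/2+k\gamma_c .$$
The same computation applies to the other branches. So $g_k$ is quasi--periodic, and
\begin{equation}\label{eq:even}
g_{k+1}-g_{k-1}\text{ has even periods.}
\end{equation}

If $\gamma_c=0$, then $\gamma^c\in N$ by (\ref{eq:green}). As the branch is not wild, this gives $\pi_0(\gamma)\equiv0\pmod4$. Thus $\pi_0\bmod4$ factors through the homomorphism $\gamma\mapsto\gamma_c$, whose image is generated by an odd integer. So there is $k_0\in\Z$ such that
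$$\pi_k(\gamma)\equiv(k-k_0)\gamma_c\pmod 4\qquad\text{for all }k\text{ and }\gamma .$$
Define $\varepsilon_k\in\F$ and functions $F_k$ on cubes by the table
$$\begin{array}{c|cccc}
k-k_0\bmod4&0&1&2&3\\\hline
\varepsilon_k&0&0&1&1\\
F_k&0&0&\lfloor g_k^c/2\rfloor&g_k^c
\end{array}$$
Then $\varepsilon_{k+1}+\varepsilon_{k-1}=1$. Each $F_k$ is quasi--periodic; when $k-k_0\equiv2$ this holds because $g_k^c$ has even periods. Moreover,
\begin{equation}\label{eq:F}
F_k-x_c\text{ has even periods whenever }\varepsilon_k=1 .
\end{equation}

\smallskip
{\it Step 2: the change of basis.} Passing from a cube to a facet changes the cube in only one branch. So $\Delta g_k=0$ implies $\Delta g_k^c=0$, and hence $\Delta F_k=0$. By (\ref{eq:model}), on $\bA_k$ the maps $D_{g_k}$ and $D_{F_k}$ are divisible by $\cU$, and $D_{g_{k+1}}$ and $D_{F_{k+1}}$ are divisible by $\cV$. The quotients are chain maps, since $\bA_k$ is free. Define
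\begin{equation}\label{eq:gauge}
\Psi_k=1+(\cU^{-1}D_{g_k})(\cV^{-1}D_{F_{k+1}})+(\cV^{-1}D_{g_{k+1}})(\cU^{-1}D_{F_k})\quad\text{on }\bA_k .
\end{equation}
This is a local $\F[\cU,\cV]$--linear chain map. It preserves the Alexander grading, and its component from each cube to itself is the identity.

Let $\Psi_k^\sigma$ and $\Psi_{k-1}^\tau$ be the endomorphisms of $\bB_k$ obtained from $\Psi_k$ and $\Psi_{k-1}$ by the substitutions $(U,1)$ and $(1,U)$ respectively. Thus $\sigma\Psi_k=\Psi_k^\sigma\sigma$ and $\tau\Psi_{k-1}=\Psi_{k-1}^\tau\tau$. The maps $\Psi_k$ on $\bA_k$ and $\Psi_k^\sigma$ on $\bB_k$ will therefore define an equivalence $M_T^\theta\to M_T$, once we find $\F[U]$--linear homotopies
\begin{equation}\label{eq:goal}
\Psi_k^\sigma(1+\Phi\theta)\simeq\Psi_{k-1}^\tau\quad\text{on }\bB_k .
\end{equation}

\smallskip
{\it Step 3: proof of (\ref{eq:goal}).} All operators now act on $\bB_k$. Here $\Phi=U^{-1}D_{g_k}$. Put $Q=U^{-1}D_{F_k}$. From (\ref{eq:gauge}),
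$$\Psi_k^\sigma=1+\Phi D_{F_{k+1}}+D_{g_{k+1}}Q,\qquad\Psi_{k-1}^\tau=1+D_{g_{k-1}}Q+\Phi D_{F_{k-1}} .$$
By Lemma \ref{l:calc}(a), (\ref{eq:F}) gives $D_{F_j}\simeq\varepsilon_j\theta$ for every $j$, and (\ref{eq:even}) gives $D_{g_{k-1}}\simeq D_{g_{k+1}}$. With $P=D_{g_{k+1}}Q$ we obtain
\begin{equation}\label{eq:two}
\Psi_k^\sigma\simeq1+\varepsilon_{k+1}\Phi\theta+P,\qquad\Psi_{k-1}^\tau\simeq1+\varepsilon_{k-1}\Phi\theta+P .
\end{equation}

By Lemma \ref{l:calc}(b) and (c), $\theta\Phi\simeq\Phi\theta$ and $\theta^2\simeq0$. Hence $(\Phi\theta)^2\simeq0$.

We also have $Q\theta\simeq0$. This is trivial if $\varepsilon_k=0$. If $\varepsilon_k=1$, then
$$Q\theta\simeq QD_{F_k}=U^{-1}D_{F_k}^2=[D,U^{-1}D_{F_k}^{(2)}],$$
where the last division is possible because $\binom{\Delta F_k}{2}$ vanishes when $\Delta g_k=0$. Hence $P\Phi\theta\simeq D_{g_{k+1}}Q\theta\Phi\simeq0$.

Now (\ref{eq:two}) gives
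$$\Psi_k^\sigma(1+\Phi\theta)\simeq1+(\varepsilon_{k+1}+1)\Phi\theta+P\simeq\Psi_{k-1}^\tau .$$
All the homotopies used are local and $\F[U]$--linear.
\end{proof}

\section{The isomorphism of $\mathcal R$--modules}

\subsection{Formality}
Fix a root $o$ of $G$ as in Theorem C.

\begin{theorem}\label{t:formal}
Let $T$ consist of a vertex $b$ and the branches $G_{bc}$ of some of its children. Give $b$ an arc of either type, and give the other vertices of $T$ alpha--parallel arcs. Then $C_T^{\{b\}}$ is formal.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $T$. If $T=\{b\}$, then $L_T$ is the unknot, and its complex is pure.

Assume that $b$ has exactly one child $c$ in $T$. Then $L_T$ is the connected sum along $c$ of $L_{G_{bc}}$ and the Hopf link of the edge $bc$. Give $b$ the prescribed type. Give $c$ the opposite type in the Hopf link, and the type of $b$ in $L_{G_{bc}}$. The two complexes are formal, by Theorem \ref{t:Hopf} and by induction. By Lemma \ref{l:tensor}, their tensor product over $c$ is formal. Apply Theorem \ref{t:sum}, taking as first factor the one in which $c$ is alpha--parallel. It shows that $C_T^{\{b,c\}}$ is equivalent to a twist of this tensor product. Closing $c$ removes the twist, by Lemma \ref{l:close}. Hence $C_T^{\{b\}}$ is formal.

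Assume that $b$ has at least two children in $T$. By hypothesis one of them, $c$, has a branch that is not wild. Put $T_2=\{b\}\cup G_{bc}$ and $T_1=T\setminus G_{bc}$. Give $b$ the prescribed type in $T_1$ and the opposite type in $T_2$. There are equivalences
$$C_T^{\{b\}}\longrightarrow\big(C_{T_1}^{\{b\}}\otimes_bC_{T_2}^{\{b\}}\big)^{\theta_c}\longrightarrow M_T^{\theta_c}\longrightarrow M_T .$$
The first comes from Theorem \ref{t:sum}. The second comes from induction and Lemmas \ref{l:model}, \ref{l:tensor} and \ref{l:transport}. The third comes from Lemma \ref{l:noncrit} or Proposition \ref{p:key}.
\end{proof}

\subsection{Proof of Theorems C and A}
Apply Theorem \ref{t:formal} to $T=G$ and $b=o$. Close $o$, but remember the action of $U=U_o$. With $C=C_G^\emptyset$, we obtain an $\F[U]$--linear local chain map
$$\rho:C\to H(C)$$
inducing the identity on the homology of each cube. If $\fs$ is torsion, both sides are graded and $N$ preserves the grading. We then replace $\rho$ by its degree zero part, which has the same properties.

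Complete each $C(\square)$ with respect to $U$ only, and let $C'$ be the product of these completions over the cubes modulo $N$. Since each cube is a face of finitely many cubes, local $\F[U]$--linear maps extend to such products. By Theorem \ref{t:OSS} we get chain maps of $\F[[U]]$--modules
\begin{equation}\label{eq:zigzag}
\widehat C\longleftarrow C'\stackrel{\rho}{\longrightarrow}\prod_{\square\bmod N}\F[[U]]\cdot\square .
\end{equation}

On each cube, all three complexes have homology $\F[[U]]$, generated by the image of the generator of $H(C(\square))$. For $\widehat C$ this follows from flatness of completion. For $C'$ it holds because $C(\square)$ is free over $\F[U]$ with homology $\F[U]$, and hence is homotopy equivalent to $\F[U]$. The filtration by the dimension of cubes is finite, and direct products are exact. So both maps in (\ref{eq:zigzag}) are quasi--isomorphisms.

It remains to compare the actions. Let $\chi_v(x,E)$ be $1$ if $v\in E$ and $0$ otherwise. In $\widehat C$ (by Theorem \ref{t:MO}) and in the lattice complex (by definition), $\mu_v$ acts by those components of the differential that remove $v$ from $E$ and keep $x_v$ fixed. Their sum is $D_{x_v+\chi_v}$. The left map of (\ref{eq:zigzag}) commutes with this operator, and $\rho$ commutes with it up to homotopy by Lemma \ref{l:calc}(b). This proves Theorem C.

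Under the hypothesis of Theorem A no branch is wild, so Theorem C applies with any root. \qed

\subsection{Proof of Theorem B}
Suppose that a vertex $b$ has $m\ge1$ wild branches $G_{bc_1},\dots,G_{bc_m}$. We claim that their union supports $2m-1$ independent elements of $N$.

Each of these branches supports a nonzero element of $N$. By (\ref{eq:green}), that element vanishes at the corresponding $c_i$. For each $i$, choose also an element of $N$ with nonzero coordinate $q_i$ at $c_i$, and let $\eta_i$ be its restriction to $G_{bc_i}$. By (\ref{eq:green}), $q_i\eta_1-q_1\eta_i\in N$ for $2\le i\le m$. Together these $2m-1$ elements are independent, which proves the claim.

Now let $b_1(Y)\le4$. By the claim, no vertex has three wild branches. If no vertex has two, any root will do. Otherwise, among all wild branches at vertices with two wild branches, choose one, $G_{bc}$, that is minimal for inclusion. Take $c$ as the root. We must show that at each vertex $b'$ with two wild branches, one of the two contains $c$.

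This is clear for $b'=b$. The vertex $b'$ cannot lie in $G_{bc}$, since one of its wild branches would miss $b$ and be strictly contained in $G_{bc}$. So let $b'\notin G_{bc}\cup\{b\}$, and suppose that neither of its wild branches contains $c$. Then both are disjoint from $G_{bc}$. They support three independent elements of $N$, and $G_{bc}$ supports a fourth. All four vanish at $c$. As $G_{bc}$ is critical, some element of $N$ does not vanish at $c$. This gives $b_1(Y)\ge5$, a contradiction. Hence Theorem C applies. \qed

\subsection{Examples}

\begin{example}
Take three trees whose forms have kernels of rank one. In each, choose a vertex at which the generator of the kernel is odd, and join the three chosen vertices to a new vertex $b$. Then $b_1(Y)=2$, and all three branches at $b$ are critical. For every root, at least two of them belong to children of $b$. So the induction needs Proposition \ref{p:key} already for $b_1=2$.
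\end{example}

\begin{example}\label{ex:open}
Join a vertex $b$ to three vertices $c_i$ of weight $0$. Join each $c_i$ to a new vertex carrying two leaves $l_i,l_i'$ of weight $0$. Then $b_1(Y)=5$, the three branches at $b$ are critical, and $l_i-l_i'\in N$. If $K(l_i-l_i')\not\equiv0\pmod8$ for all $i$, then all three branches are wild, and no root satisfies the hypothesis of Theorem C. This particular $Y$ is a connected sum of copies of $S^1\times S^2$. But the same pattern occurs when the vertices of weight $0$ are replaced by larger degenerate trees, and we do not know whether the conjecture holds in all such cases.
\end{example}

\end{document}
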